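\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\til}{\widetilde}
\newcommand{\br}[1]{\langle #1\rangle}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\title{Exact formulas for multi-point boundary Green's functions\\ of chordal SLE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $\kappa\in(0,8)$ and every $n$, we show that the $n$-point boundary Green's function of chordal SLE$_\kappa$ is a single absolutely convergent Coulomb gas integral over $n$ vertical lines. The rescaled hitting probabilities converge to it at a power rate, with an error bound that holds for all positions of the points. We also compute the Green's function for every prescribed order of visits. All these functions satisfy the third order equations predicted by Jokela, J\"arvinen and Kyt\"ol\"a.
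\end{abstract}
\tableofcontents

\section{Introduction}
Schramm \cite{Sch} introduced SLE$_\kappa$ to describe scaling limits of interfaces in planar lattice models. For $\kappa\in(0,8)$ the curve almost surely misses a given point, and its Green's functions measure how likely it is to come close to several given points. For interior points, these functions were constructed in \cite{LW,LR,RZ2}. Here the points lie on the boundary.

Let $\gamma$ be a chordal SLE$_\kappa$ curve in the upper half plane $\HH$ from $0$ to $\infty$, where $\kappa\in(0,8)$. Put
$$a=\frac4\kappa>\frac12,\qquad \alpha=2a-1=\frac8\kappa-1 .$$
Let $\Sigma_n$ be the set of $n$-tuples $z=(z_1,\dots,z_n)$ of distinct nonzero real numbers, and let $\tau^y_r$ be the first time that $|\gamma(t)-y|\le r$. The boundary Green's function and its ordered version are
\begin{align}
G(z)&=\lim_{r_1,\dots,r_n\to0^+}\prod_j r_j^{-\alpha}\cdot\PP[\tau^{z_j}_{r_j}<\infty,\ 1\le j\le n],\label{G}\\
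G^{\rm ord}(z)&=\lim_{r_1,\dots,r_n\to0^+}\prod_j r_j^{-\alpha}\cdot\PP[\tau^{z_1}_{r_1}<\dots<\tau^{z_n}_{r_n}<\infty].\label{Gord}
\end{align}

Lawler \cite{Law} proved that $G(z)=\hat c|z|^{-\alpha}$ for $n=1$, with an unknown constant $\hat c=\hat c(\kappa)>0$. He also treated two points on the same side of $0$, where the answer is hypergeometric (see also \cite{BB,SZ}). Fakhry and Zhan \cite{FZ} proved that for every $n$ the limit (\ref{G}) exists locally uniformly, is continuous, and is comparable to an explicit product. Their theorem gives neither a formula nor a rate of convergence.

The problem of computing $G^{\rm ord}$ goes back to Bauer and Bernard \cite{BB}. Using conformal field theory, Jokela, J\"arvinen and Kyt\"ol\"a \cite{JJK} predicted that $G$ and $G^{\rm ord}$ satisfy one second order and $n$ third order equations. They solved these equations by Coulomb gas integrals, with contours determined by a linear problem for a quantum group (see also \cite{KP,Pel}). They outlined a martingale strategy for identifying such solutions with SLE probabilities, and left the identification open. The third order equations were later obtained for loop-erased random walk, which corresponds to $\kappa=2$ \cite{KKP}. Sun and Yu \cite{SY} related the boundary Green's function to conformal welding. For $\kappa\in(4,8)$, Cai \cite{Cai} proved smoothness and the second order equation, and deduced a third order ODE for boundary four-point functions of CLE. A general smoothness theorem for martingale observables is in \cite{KV}, and a heuristic link between degenerate partition functions and boundary Green's functions is discussed in \cite{Zh2}. We know of no earlier proof of a formula for general $n$ and $\kappa$.

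The \emph{marked points} $0,z_1,\dots,z_n$ cut $\R$ into open intervals, which we call \emph{gaps}. The \emph{gap of $z_j$} is the one adjacent to $z_j$ on the side of the origin. Let $\ell_j$ be its length, let $R_j$ be the distance from $z_j$ to the nearest other marked point, and put
$$F(z)=\prod_{j=1}^n\ell_j^{-\alpha}.$$
If $\operatorname{Re}u\ne0$, let $\br u$ be whichever of $\pm u$ has positive real part. With principal powers, define
\begin{equation}
f(z;w)=\prod_{j}\frac{\br{z_j}^{a}}{\br{w_j}^{a}}\ \prod_{j<k}\br{z_j-z_k}^{2a}\br{w_j-w_k}^{2a}\ \prod_{j,k}\br{z_j-w_k}^{-2a}.\label{f}
\end{equation}
Choose any $c_j$ in the gap of $z_j$, and set
\begin{equation}
I(z)=b^{-n}\int_{\R^n}f(z;c_1+it_1,\dots,c_n+it_n)\,dt,\qquad b=\frac{2\pi\,\Gamma(3a-1)}{\Gamma(a)\Gamma(2a)}.\label{I}
\end{equation}
The integral converges absolutely and does not depend on the $c_j$. Our main result is the following.

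\begin{Theorem}\label{main}
Let $\kappa\in(0,8)$ and $n\ge1$. There are $C,\beta>0$, depending only on $\kappa$ and $n$, such that for all $z\in\Sigma_n$ and all $r_1,\dots,r_n>0$,
\begin{equation}
\Big|\prod_jr_j^{-\alpha}\cdot\PP[\tau^{z_j}_{r_j}<\infty,\ 1\le j\le n]-\hat c^{\,n}I(z)\Big|\le C\,F(z)\max_j\Big(\frac{r_j}{R_j}\Big)^{\beta}.\label{rate}
\end{equation}
In particular $G=\hat c^{\,n}I$, and this function is comparable to $F$.
\end{Theorem}

We can also separate the orders of visits. Call $z\in\Sigma_n$ \emph{outward} if $|z_j|<|z_k|$ whenever $j<k$ and $z_jz_k>0$. For such $z$ let $S=\{j\ge2:z_{j-1}z_j>0\}$. For $V\subset S$, define $I_V(z)$ by changing (\ref{I}) as follows. The variables $w_j$, $j\in V$, stay on their lines. The other $n-|V|$ variables all run over the line $c_1+i\R$, and for two of them $\br{w_j-w_k}$ means $|w_j-w_k|$. Finally, the integral is divided by $(n-|V|)!$. Let $[m]=\sum_{k=1}^me^{i\pi a(m+1-2k)}$, which equals $\sin(m\pi a)/\sin(\pi a)$ for $a\notin\mathbb Z$, and define
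\begin{equation}
H(z)=\sum_{V\subset S}c_V\,I_V(z),\qquad c_V=\prod_{j\in S\setminus V}\Big(-\big[\,\#\{k:j<k\le n,\ k\notin V\}\,\big]\Big).\label{H}
\end{equation}
If $z$ is not outward, put $H(z)=0$.

\begin{Theorem}\label{ordered}
Let $\kappa\in(0,8)$ and $n\ge1$. The limit (\ref{Gord}) exists, uniformly on compact subsets of $\Sigma_n$, and $G^{\rm ord}=\hat c^{\,n}H$.
\end{Theorem}

Thus the limiting conditional probability of a given order is $H/I$, which contains no unknown constant. For example, if $\kappa=4$ and $z_2<0<z_1$, a residue calculation gives
$$I(z)=\frac{z_1^2+z_2^2}{|z_1z_2|(z_1-z_2)^2},\qquad \frac{H(z)}{I(z)}=\frac{z_2^2}{z_1^2+z_2^2}.$$

Now let the curve start at $x$. Give $x$ the weight $h=\frac{6-\kappa}{2\kappa}$ and each $z_j$ the weight $\alpha$. For one of these points $y$, put
\begin{equation}
L^y_{-m}=\sum_{u\ne y}\Big(\frac{(m-1)h_u}{(u-y)^m}-\frac{\pa_u}{(u-y)^{m-1}}\Big),\label{L}
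\end{equation}
where $u$ runs over the other points and $h_u$ is the weight of $u$. The two theorems and Lemma \ref{pde} below give the equations predicted in \cite{JJK}.

\begin{Corollary}
The functions $G$ and $G^{\rm ord}$ are real analytic on $\Sigma_n$. Evaluated at $(z_1-x,\dots,z_n-x)$, both are annihilated by the operators
\begin{equation}
\pa_y^2-aL^y_{-2}\qquad\text{at }y=x,\label{bpz2}
\end{equation}
\begin{equation}
\pa_y^3-4aL^y_{-2}\pa_y+2a\alpha L^y_{-3}\qquad\text{at }y=z_1,\dots,z_n.\label{bpz3}
\end{equation}
\end{Corollary}

The integrand (\ref{f}) is the Dotsenko--Fateev integrand \cite{DF} used in \cite{JJK}, and the way we check the differential equations is standard \cite{Dub,KP}. Contours running to infinity appear in a related problem in \cite{CHW}. What makes the proof work is the choice of one vertical line in each gap. On these lines the integrand is a product of one-variable factors and bounded cross-ratios, so $|I|\lesssim F$ holds without any cancellation. As in \cite{LW,RZ2,FZ}, we then argue by induction, stopping the curve when it first comes near one of the points. We use the one-point theorem of \cite{Law} and the bounds of \cite{RZ1,RZ2}, but not the existence theorem of \cite{FZ}. For Theorem \ref{ordered} we also need $H\ge0$. We prove this by showing that, for irrational $\kappa$, $H$ is a fusion limit (cf.\ \cite{Pel}) of a pure partition function of multiple SLE. A relation of this kind was suggested in the introduction of \cite{FZ}.

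Some questions remain. We do not determine $\hat c$ or the best $\beta$, and we obtain no rate in Theorem \ref{ordered}. We also do not compare our contours term by term with those of \cite{JJK}.

Section \ref{prel} collects the known results that we use. Section \ref{est} contains the estimates for the integrals and for the curve. The two theorems are proved in Section \ref{proofs}.

\section{Preliminaries}\label{prel}
\subsection{Notation}
Unless stated otherwise, the constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $\kappa$ and $n$. So does the exponent $\beta>0$, which may decrease from line to line. We write $B(y,r)$ for an open disc, $\tau_D$ for the hitting time of a set $D$, and
$$E(z;r)=\{\tau^{z_j}_{r_j}<\infty,\ 1\le j\le n\},\qquad z'=(z_2,\dots,z_n).$$
We call $z_j$ \emph{innermost} if $0$ is an endpoint of its gap. For the empty configuration, $F=I=H=1$.

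\subsection{Chordal SLE}
We refer to \cite[Section 2]{FZ} for the following facts. Let $K_t$ be the hulls of $\gamma$, let $Z_t=g_t-U_t$ be its centered Loewner maps, and let $(\F_t)$ be its filtration. By the domain Markov property, at a finite stopping time $\tau$ the curve $Z_\tau(\gamma(\tau+\cdot))$ is an SLE$_\kappa$ independent of $\F_\tau$. Almost surely $\gamma$ misses any given nonzero real point. If a connected set is disjoint from $\gamma[0,t]$ and contains a point swallowed by time $t$, then $\gamma$ never hits it.

Suppose that $y\in\R$ is not swallowed by time $t$, and that $B(y,s)$ is disjoint from $\gamma[0,t]$. Then $Z_t$ extends conformally to $B(y,s)$ and omits $0$ there. By Koebe's theorem, for $r<s$,
\begin{equation}
B\Big(Z_t(y),\frac{Z_t'(y)r}{(1+r/s)^2}\Big)\subset Z_t(B(y,r))\subset B\Big(Z_t(y),\frac{Z_t'(y)r}{(1-r/s)^2}\Big).\label{koebe}
\end{equation}
If $K_t\subset\overline{B(0,\rho)}$, then
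\begin{equation}
|Z_t(y)-y|\le7\rho\ \text{ for }y\in\overline\HH\setminus\overline{K_t},\qquad |Z_t'(y)-1|\le5\rho^2/|y|^2\ \text{ for }|y|\ge5\rho.\label{small}
\end{equation}

Given $z\in\Sigma_n$, let $T\le\infty$ be the first time at which some $z_j$ is swallowed. The first point to be swallowed is innermost. For a function $\phi$ on $\Sigma_n$ put
$$M_t(\phi)=\prod_jZ_t'(z_j)^\alpha\cdot\phi(Z_t(z)),\qquad t<T,$$
where $Z_t$ acts on each component. If $\phi$ is smooth and $\phi(z_1-x,\dots,z_n-x)$ is annihilated by (\ref{bpz2}), then $M_t(\phi)$ is a local martingale by It\^o's formula.

\subsection{Hitting probabilities}
By \cite[Theorem 1]{Law},
\begin{equation}
\PP[\tau^y_r<\infty]=(r/|y|)^\alpha\big(\hat c+O((r/|y|)^\beta)\big),\qquad 0<r<|y|.\label{one}
\end{equation}
The next statement consists of \cite[Theorem 1.1]{RZ1} and \cite[Theorem 4.3 and (2.7)]{RZ2}, specialized to real points.

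\begin{Proposition}\label{RZ}
For $z\in\Sigma_n$ let $z_0=0$ and $l_k=\min_{0\le j<k}|z_k-z_j|$. Then $\prod_kl_k^{-\alpha}\asymp F(z)$, and
$$\PP[E(z;r)]\lesssim\prod_k\Big(1\wedge\frac{r_k}{l_k}\Big)^\alpha\lesssim F(z)\prod_kr_k^\alpha .$$
If $r_k\le R_k$ for all $k$, then $\PP[E(z;r)]\gtrsim F(z)\prod_kr_k^\alpha$.
\end{Proposition}

\subsection{Extremal length}
The following consequence of Teichm\"uller's theorem is taken from \cite[Section 2.5]{FZ}.

\begin{Proposition}\label{ext}
Let $S_1,S_2\subset\overline\HH$ be disjoint, closed and connected, with $S_1$ bounded and $S_2$ unbounded. Let $y_i\in S_i\cap\R$. If the extremal distance between $S_1$ and $S_2$ in $\HH$ is at least $\frac1\pi\log L$, then
$$1\wedge\frac{\sup_{y\in S_1}|y-y_1|}{|y_1-y_2|}\le\frac{32}L .$$
\end{Proposition}

The hypothesis holds if every curve in $\HH\setminus K_t$ that joins $Z_t^{-1}(S_1)$ to $Z_t^{-1}(S_2)$ crosses a fixed half-annulus, centered on $\R$, whose radii have ratio $L$.

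\subsection{Two-sided chordal SLE}\label{two}
For $y\in\R\setminus\{0\}$, let $\PP^*_y$ be obtained by tilting $\PP$ by the local martingale $(Z_t'(y)/|Z_t(y)|)^\alpha$. This is the law of SLE$_\kappa(\kappa-8)$ with force point $y$. Under $\PP_y^*$, the swallowing time $T_y$ of $y$ is finite, $\gamma$ is continuous on $[0,T_y]$, and $T_y$ is the first time at which $\gamma$ reaches $y$. See \cite{MS} and \cite[Section 2.6]{FZ}.

\subsection{Pure partition functions}
This subsection is needed only for Theorem \ref{ordered}. Give each of $x_1<\dots<x_{2N}$ the weight $h$. Let $\mathcal S_N$ be the space of smooth functions $\mathcal Z(x_1,\dots,x_{2N})$ that are annihilated by $\pa_{x_i}^2-aL_{-2}^{x_i}$ for every $i$, satisfy
\begin{equation}
\sum_i\big(x_i^{m+1}\pa_{x_i}+(m+1)hx_i^m\big)\mathcal Z=0,\qquad m=-1,0,1,\label{ward}
\end{equation}
and obey a bound $|\mathcal Z|\le C\prod_{i<j}(|x_i-x_j|\vee|x_i-x_j|^{-1})^p$ for some $C$ and $p$.

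\begin{Proposition}\label{ppf}
For $\kappa\in(0,8)$, the space $\mathcal S_N$ has a basis of positive functions $\mathcal Z_\mu$, indexed by the planar pairings $\mu$ of $\{1,\dots,2N\}$, with the following property. Let $x_i$ and $x_{i+1}$ tend to a common point lying strictly between their neighbors. Then $(x_{i+1}-x_i)^{2h}\mathcal Z_\mu$ tends to $\mathcal Z_{\mu\setminus\{i,i+1\}}$ if $\{i,i+1\}$ is a link of $\mu$, and to $0$ otherwise. Here $\mathcal Z_\emptyset=1$.
\end{Proposition}

The dimension of $\mathcal S_N$ was found by Flores and Kleban \cite{FK}. The positive functions were constructed in \cite{PW,Wu,Zh1,AHSY,FLPW}; see \cite{FLPW} for the whole range of $\kappa$.

\section{Main Estimates}\label{est}
\subsection{Integrals over vertical lines}
We work with a slightly more general integrand. Take real points with charges $e\in\{\frac12,1\}$, and $N$ variables $w_s=c_s+it_s$ with charge $-1$, whose lines avoid the real points. Put
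$$f=\prod\br{u-v}^{2ae_ue_v},$$
where the product is over all unordered pairs of points and variables. For two variables on a common line, $\br{u-v}$ means $|u-v|$. Charge $\frac12$ at $0$ and charge $1$ at each $z_j$ give (\ref{f}). The weight of a charge $e$ is $ae^2+(a-1)e$, so the charges $\frac12,1,-1$ have weights $h,\alpha,1$.

The total charge of the real points will be $N+\frac12$ or $N$. Since $|w_s-w_k|\le C(1+|t_s|)(1+|t_k|)$, in these two cases we have, respectively,
\begin{equation}
|f|\le C\prod_s(1+|t_s|)^{-3a}\qquad\text{and}\qquad|f|\le C\prod_s(1+|t_s|)^{-2a},\label{dom}
\end{equation}
with $C$ locally uniform in the positions of the points and lines. Hence $\Phi=\int_{\R^N}f\,dt$ converges absolutely and is real analytic in the real points. It is real, by the symmetry $t\mapsto-t$. It does not change when a line is moved without meeting a point or another line, because the derivative of $f$ under this motion is a sum of $t$-derivatives. In particular, $\Phi$ is translation invariant and homogeneous. Cauchy's beta integral
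\begin{equation}
\int_\R\frac{dt}{(p+it)^{\lambda}(q-it)^{\nu}}=\frac{2\pi\,\Gamma(\lambda+\nu-1)}{\Gamma(\lambda)\Gamma(\nu)}(p+q)^{1-\lambda-\nu}\qquad(p,q>0,\ \lambda+\nu>1)\label{beta}
\end{equation}
shows that $I(z)=|z|^{-\alpha}$ for $n=1$.

\begin{Lemma}\label{pde}
The function $\Phi$ is annihilated by the operator (\ref{bpz2}) at each point $y$ of charge $\frac12$, and by the operator (\ref{bpz3}) at each point $y$ of charge $1$.
\end{Lemma}
\begin{proof}
Let $y$ have charge $e$. Let $p_m=\sum_{u\ne y}e_u(u-y)^{-m}$, where $u$ runs over the other points and the variables. Let $\til L_{-m}$ be (\ref{L}) with the sum extended to the variables. We have $\pa_u\log f=2ae_u\sum_{v\ne u}e_v/(u-v)$. Symmetrizing the resulting double sums gives
\begin{gather*}
\pa_yf=-2ae\,p_1f,\qquad \pa_yp_m=mp_{m+1},\qquad \til L_{-2}(p_1f)=p_1\til L_{-2}f+p_3f,\\
\til L_{-2}f=\big(ap_1^2+(a-1-2ae)p_2\big)f,\qquad \til L_{-3}f=\big(2ap_1p_2+2(a-1-ae)p_3\big)f .
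\end{gather*}
For $e=\frac12$ we get $\pa_y^2f=(a^2p_1^2-ap_2)f=a\til L_{-2}f$. For $e=1$ we get
\begin{align*}
\pa_y^3f&=(-8a^3p_1^3+12a^2p_1p_2-4ap_3)f,\\
\til L_{-2}\pa_yf&=(-2a^2p_1^3+2a(a+1)p_1p_2-2ap_3)f,
\end{align*}
and so $(\pa_y^3-4a\til L_{-2}\pa_y+2a\alpha\til L_{-3})f=0$.

Since $w_s$ has weight $1$, its term in $\til L_{-m}$ is the operator $\psi\mapsto-\pa_{w_s}((w_s-y)^{1-m}\psi)$. These terms integrate to zero by (\ref{dom}). Variables on a common line cause no difficulty, because $|t|^{2a}$ is $C^1$.
\end{proof}

\begin{Lemma}\label{Ibound}
Let $z\in\Sigma_n$.
\begin{enumerate}
\item[(i)] $|I(z)|\lesssim F(z)$.
\item[(ii)] Suppose that $\til z\in\Sigma_n$ has its marked points in the same order as $z$, and that $|\ell_j(\til z)/\ell_j(z)-1|\le\theta\le\frac12$ for all $j$. Then $|I(\til z)-I(z)|\lesssim\theta F(z)$.
\item[(iii)] If $|z_1|\le\delta\min_{k\ge2}|z_k|$ and $\delta\le\frac14$, then $\big|I(z)-|z_1|^{-\alpha}I(z')\big|\lesssim\delta^{1/2}F(z)$.
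\end{enumerate}
\end{Lemma}
\begin{proof}
(i) Take each $c_j$ at distance at least $\ell_j/4$ from both ends of its gap. Then
\begin{equation}
|z_j-w_j|\le3|y-w_j|\quad\text{for every marked point }y.\label{three}
\end{equation}
Let $f_1$ be the function (\ref{f}) for $n=1$. We have $f=\prod_jf_1(z_j;w_j)\prod_{j<k}\chi_{jk}^{2a}$, where
\begin{equation}
\chi_{jk}=\frac{\br{z_j-z_k}\br{w_j-w_k}}{\br{z_j-w_k}\br{w_j-z_k}}=1+\frac{(z_j-w_j)(z_k-w_k)}{(z_j-w_k)(w_j-z_k)}\label{chi}
\end{equation}
and the power is taken factor by factor. The second equality holds because the real parts of the four bracketed differences have the same sign. By (\ref{three}), $|\chi_{jk}|\le10$ and $|z_j|\le4|w_j|$. Therefore $|f|\lesssim\prod_j|z_j-w_j|^{-2a}$. As $2a>1$, this gives $\int|f|\,dt\lesssim F(z)$.

(ii) Take the $c_j$ to be the midpoints, and regard $f$ as a function of $\ell_1,\dots,\ell_n$ for fixed $t$. The real part of each bracket in (\ref{f}) is a linear combination of the $\ell_j$ with nonnegative coefficients. Hence $|\ell_j\pa_{\ell_j}f|\lesssim|f|$, and (ii) follows from the bound on $\int|f|\,dt$.

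(iii) Let $m=\min_{k\ge2}|z_k|$, and again use midpoints. The lines of $w'=(w_2,\dots,w_n)$ also satisfy the condition in (i) for the configuration $z'$, and
$$f(z;w)=f_1(z_1;w_1)\,f(z';w')\prod_{k\ge2}\chi_{1k}^{2a}.$$
Only three of the four factors of $\chi_{1k}$ are nonreal, so their arguments add up to less than $3\pi/2$ in absolute value. Thus $\chi_{1k}^{2a}$ is the principal power when $|\chi_{1k}-1|<\frac12$. We have $|z_1-w_1|=|w_1|$ and $|w_1-z_k|\ge m/2$, so (\ref{three}) and (\ref{chi}) give
$$|\chi_{1k}^{2a}-1|\lesssim1\wedge(|w_1|/m)\le(|w_1|/m)^{1/2}.$$
Since $3a-\frac12>1$, the error in (iii) is at most a constant times
$$F(z')\int_\R|z_1|^a|w_1|^{-3a}(|w_1|/m)^{1/2}\,dt_1\lesssim\delta^{1/2}|z_1|^{-\alpha}F(z')\asymp\delta^{1/2}F(z).\qedhere$$
\end{proof}

\subsection{Estimates for the curve}
The first estimate says that a point close to the origin is unlikely to be visited late. Its proof follows the extremal length arguments of \cite[Section 3]{FZ}.

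\begin{Lemma}\label{late}
Let $z\in\Sigma_n$ and $r_1<|z_1|\le\rho/4$. For $k\ge2$, assume that $|z_k|\ge100\rho$ and $r_k\le|z_k|/2$. Let $D$ be compact and connected, with $z_1\in D\subset\overline\HH\cap\overline{B(z_1,r_1)}$. Let $\tau$ be the exit time of $\gamma$ from $B(0,\rho)$. Then
$$\PP[\tau<\tau_D<\infty;\ \tau^{z_k}_{r_k}<\infty,\ 2\le k\le n]\lesssim\rho^{-\alpha}F(z')\prod_{j=1}^nr_j^\alpha .$$
\end{Lemma}
\begin{proof}
Assume $z_1>0$ and condition on $\F_\tau$. We may assume that $D$ has not been hit and that $z_1$ has not been swallowed. Let $\til z=Z_\tau(z)$ and $\til r_1=\sup_{y\in D}|Z_\tau(y)-\til z_1|$.

The tip $\gamma(\tau)$ is joined to $\infty$ outside $B(0,\rho)$. So a curve in $\HH\setminus K_\tau$ from $D$ to $Z_\tau^{-1}((-\infty,0])$ cannot stay in $B(0,\rho)$, and must cross $\{r_1<|y-z_1|<\rho/2\}$. Proposition \ref{ext} gives $1\wedge(\til r_1/\til z_1)\lesssim r_1/\rho$.

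By (\ref{small}), for $k\ge2$ the image of the $k$th disc lies in $B(\til z_k,2r_k)$. Moreover $\til z_1\le8\rho$, and the distance from $\til z_k$ to $\{0,\til z_1,\dots,\til z_{k-1}\}$ is comparable to the distance from $z_k$ to $\{0,z_2,\dots,z_{k-1}\}$. Now apply the Markov property and Proposition \ref{RZ} to $\til z$.
\end{proof}

For the rest of this subsection, fix $z\in\Sigma_n$ and $\eta\in(0,\frac1{100}]$. Let
$$s_j=\eta R_j,\qquad\sigma=\min_j\tau^{z_j}_{s_j}.$$
Almost surely $\gamma(\sigma)\notin\R$ when $\sigma<\infty$. If $\sigma\ge T$, then either $\sigma=\infty$ or the $s_j$-disc about some innermost $z_j$ is swallowed without being hit. On $\{\sigma<T\}$, we say that $z_j$ is \emph{reached} if $\sigma=\tau^{z_j}_{s_j}$. By Koebe's $1/4$ theorem,
\begin{equation}
R_k(Z_t(z))\ge Z_t'(z_k)s_k/4\qquad\text{for }t\le\sigma,\ t<T.\label{Rk}
\end{equation}

Define
$$\Theta_t=\prod_{z_k\text{ not innermost}}\frac{Z_t'(z_k)\,\ell_k(z)}{\ell_k(Z_t(z))},\qquad t<T.$$
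If $y$ is the inner endpoint of the gap of $z_k$, then the $k$th factor has logarithmic derivative $2/(Z_t(y)Z_t(z_k))-2/Z_t(z_k)^2\ge0$. So each factor is continuous and nondecreasing, and starts from $1$. With $c(z)=\prod_{z_k\text{ not innermost}}\ell_k^{-\alpha}$, we have
\begin{equation}
M_t(F)=c(z)\,\Theta_t^\alpha\prod_{z_k\text{ innermost}}\Big(\frac{Z_t'(z_k)}{|Z_t(z_k)|}\Big)^\alpha.\label{MF}
\end{equation}

\begin{Lemma}\label{geom}
Suppose that $\sigma<T$ and that $z_j$ is reached. Let $\til z=Z_\sigma(z)$.
\begin{enumerate}
\item[(i)] If $z_j$ is not innermost, then $\Theta_\sigma\ge1/(4\eta)$.
\item[(ii)] If $z_j$ is innermost, then $|\til z_j|\le32\eta|\til z_k|$ for all $k\ne j$.
\item[(iii)] If $z_jz_k<0$, then $Z_\sigma'(z_k)/|\til z_k|\le32/|z_k|$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Assume $z_j>0$.

(i) Let $y>0$ be the inner endpoint of the gap of $z_j$. Remove from $\mathbb C$ the ray $(-\infty,y]$, the hull $K_\sigma$ and its reflection. Then $Z_\sigma$ maps the remaining domain conformally onto $\mathbb C\setminus(-\infty,Z_\sigma(y)]$. The boundary of this domain is within $s_j\le\eta\ell_j$ of $z_j$. By Koebe's theorem, $\ell_j(\til z)\le4Z_\sigma'(z_j)\eta\ell_j$.

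(ii) Let $A$ be the closure of $Z_\sigma(B(z_j,s_j)\cap\HH)$. It contains $\til z_j$. It also contains $0$, because the point $\gamma(\sigma)$ lies on the boundary of the half-disc and is visited for the first time at $\sigma$, so that the tip is the only prime end there. The real ray from $z_k$ pointing away from the origin is disjoint from $B(z_j,R_j)$. Apply Proposition \ref{ext} to $S_1=A$ and to the image $S_2$ of this ray, with $y_1=0$, $y_2=\til z_k$ and $L=1/\eta$.

(iii) Take $S_2=A\cup[\til z_j,\infty)$ and $y_2=0$. Let $S_1$ be the image of the closed half-disc of small radius $r$ about $z_k$, and let $y_1=\til z_k$. Proposition \ref{ext} applies with $L=|z_k|/r$. Let $r\to0$.
\end{proof}

The next lemma replaces a case by case study of the routes the curve may take. Its constants do not depend on $z$ or $\eta$.

\begin{Lemma}\label{mart}
\begin{enumerate}
\item[(i)] The process $M_t(F)$ is bounded on $\{t\le\sigma,\ t<T\}$. If $|\phi|\lesssim F$ and $M_t(\phi)$ is a local martingale, then $\phi(z)=\EE[M_\sigma(\phi);\sigma<T]$.
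\item[(ii)] For $\lambda\ge1$, we have $\EE[M_\sigma(F);\ \sigma<T,\ \Theta_\sigma\ge\lambda]\lesssim\lambda^{-\beta}F(z)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $W_t=\prod_js_j^{-\alpha}\cdot\PP[E(z;s/2)\mid\F_t]$. Let $W^{\rm in}_t$ be $c(z)$ times the same expression formed with the innermost points only. Both are bounded martingales, and they are continuous because the filtration is Brownian. On $\{\sigma\ge T\}$, both vanish from time $T$ on. The Markov property, (\ref{koebe}), (\ref{Rk}), (\ref{MF}) and both bounds of Proposition \ref{RZ} give
\begin{equation}
W_t\asymp M_t(F),\qquad C^{-1}\Theta_t^{-\alpha}W_t\le W^{\rm in}_t\le C\,\Theta_t^{-\alpha}W_t\qquad(t\le\sigma,\ t<T),\label{W}
\end{equation}
for some $C=C(\kappa,n)\ge1$. So $M_t(\phi)$ is bounded up to time $\sigma\wedge T$, and on $\{\sigma\ge T\}$ it tends to $0$ as $t\uparrow T$. This proves (i).

For (ii), define $\lambda_0$ by $\lambda_0^\alpha=2C^2$. Let $\xi_m$ be the first time that $\Theta_t=\lambda_0^m$, and let $B_m=\{\xi_m\le\sigma,\ \xi_m<T\}\in\F_{\xi_m}$. By optional stopping,
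$$q_m:=\EE[W_\sigma;\ \sigma<T,\ \Theta_\sigma\ge\lambda_0^m]=\EE[W_\sigma;B_m]=\EE[W_{\xi_m};B_m].$$
Now apply optional stopping to $W^{\rm in}$, and split according to whether $\Theta_\sigma\ge\lambda_0^{m+1}$. By (\ref{W}),
$$C^{-1}\lambda_0^{-m\alpha}q_m\le\EE[W^{\rm in}_{\xi_m};B_m]=\EE[W^{\rm in}_\sigma;B_m]\le C\lambda_0^{-m\alpha}\big(q_m-q_{m+1}+\lambda_0^{-\alpha}q_m\big).$$
Hence $q_{m+1}\le(1-\frac12C^{-2})q_m$. Since $q_0=W_0\asymp F(z)$, (ii) follows.
\end{proof}

\subsection{Integrals for a prescribed order}
This subsection is needed only for Theorem \ref{ordered}. Attach an indeterminate $X_g$ to each gap $g$ between the real points, including the two unbounded gaps. Let $\Phi[\prod_gX_g^{k_g}]$ be the integral $\Phi$ with $k_g$ variables in the gap $g$, all on distinct lines. Extend this definition linearly to homogeneous polynomials.

Push $k$ lines in one gap together. Each factor $\br{w_s-w_l}^{2a}$ among them tends to $q^{\pm1}|t_s-t_l|^{2a}$, where $q=e^{i\pi a}$, and the sign is $+$ when the variable on the right is the higher one. Sum over the $k!$ orders of the heights, using $\sum_\pi q^{\binom k2-2\operatorname{inv}(\pi)}=[k]!:=[1][2]\cdots[k]$. This gives
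\begin{equation}
(\text{integral with $k$ distinct lines})=\frac{[k]!}{k!}\,(\text{integral with a common line}).\label{merge}
\end{equation}
Write $X^{(k)}=X^k/[k]!$, which makes sense for irrational $\kappa$. By (\ref{merge}), $\Phi[\prod_gX_g^{(k_g)}]$ is the integral with one line in each gap, divided by $\prod_gk_g!$. We use this as its definition for all $\kappa$. It is continuous in $\kappa$, so it suffices to prove linear identities and weak inequalities between such integrals for irrational $\kappa$.

For the configuration $0,z_1,\dots,z_n$, put $I[P]=b^{-n}\Phi[P]$. Let $X_j$ belong to the gap of $z_j$. Let $X_-$ and $X_+$ belong to the gaps immediately to the left and to the right of $0$. Call a real homogeneous polynomial of degree $n$ \emph{simple} if it has degree at most one in each indeterminate other than $X_\pm$. For a monomial $Q$ not involving $X_\pm$, set
$$\D_+(X_-^iX_+^kQ)=[k]X_-^{i+k-1}Q,\qquad \D_-(X_-^kX_+^iQ)=[k]X_+^{i+k-1}Q,$$
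where $[0]=0$. We use $\D_+$ only when there is a positive point. The result is read as a polynomial for the configuration with the innermost positive point deleted, and the gap just beyond the deleted point becomes the new $X_+$. The same convention applies to $\D_-$. Both maps preserve simplicity.

An outward listing of the points is determined by its sequence of signs $\omega=(\omega_1,\dots,\omega_n)$. It defines the number
$$\Lambda_\omega(P)=\D_{\omega_n}\cdots\D_{\omega_1}P .$$

\begin{Lemma}\label{pos}
Let $\kappa$ be irrational and let $P$ be simple. If $\Lambda_\omega(P)\ge0$ for every outward listing $\omega$, then $I[P]\ge0$. Consequently $I[P]$ depends only on the numbers $\Lambda_\omega(P)$.
\end{Lemma}
\begin{proof}
Consider $2N$ points $x_i$ of charge $\frac12$ and $N$ variables. Put $J[\cdot]=b_0^{-N}\Phi[\cdot]$, where $b_0=2\pi\Gamma(2a-1)/\Gamma(a)^2$.

\emph{Step 1: these integrals belong to $\mathcal S_N$.} The second order equations hold by Lemma \ref{pde}. The cases $m=-1,0$ of (\ref{ward}) hold by translation and scaling. Let $d$ be the smallest distance between the points, and place the lines at distance $\gtrsim d$ from the points and from each other. The argument for (\ref{dom}) then gives the power bound.

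For $m=1$ we use an identity of the kind found in \cite{Dub,KP}. A direct calculation, using that the total charge is zero, gives
$$\sum_i(x_i^2\pa_{x_i}+2hx_i)f+\sum_s\pa_{w_s}(w_s^2f)=(a-1)\Big(\sum_ix_i-2\sum_sw_s\Big)f .$$
Let $\psi_s=\prod_i(w_s-x_i)\prod_{l\ne s}(w_s-w_l)^{-2}$. Then $\pa_{w_s}\log f=-a\,\pa_{w_s}\log\psi_s$, so $\pa_{w_s}(\psi_sf)=(1-a)f\,\pa_{w_s}\psi_s$. The sum $\sum_s\pa_{w_s}\psi_s$ is the sum of the residues of $\prod_i(w-x_i)/\prod_s(w-w_s)^2$, which equals $2\sum_sw_s-\sum_ix_i$. Therefore
$$\sum_i(x_i^2\pa_{x_i}+2hx_i)f=\sum_s\pa_{w_s}\big((\psi_s-w_s^2)f\big).$$
For large $a$, each term on the right integrates to zero by (\ref{dom}). The integral of the left side is holomorphic in $\operatorname{Re}a>\frac12$, so it vanishes for all $a>\frac12$.

\emph{Step 2: collapsing a gap.} Let $x_i$ and $x_{i+1}$ tend to a common point, and put $\eps=x_{i+1}-x_i$. Suppose that a monomial has $k$ variables in this gap. We claim that $\eps^{2h}J$ tends to $[k]$ times the integral in which the two points and one of these variables are deleted, and the three gaps involved are merged.

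If $k=0$, then $\eps^{2h}J=O(\eps^{2a-1})\to0$. If $k\ge1$, use (\ref{merge}) to put the $k$ variables on the middle line of the gap. By symmetry we may restrict to the region where $w_1$ has the smallest $|t|$ among them, at the cost of a factor $k$. The factors involving only $x_i,x_{i+1},w_1$ equal $\eps^{a/2}(\eps^2/4+t_1^2)^{-a}$.

Consider the factors that couple these three to everything else. Each other variable on the middle line contributes at most $2^{2a}$. Each of the at most $N-1$ variables on other lines contributes at most $C(1+|t_1|)^{2a}$. The other $2N-2$ points together contribute at most $C(1+|t_1|)^{-2a(N-1)}$. So the product of the coupling factors is bounded. After the substitution $t_1=\eps v$, this product tends to $1$ almost everywhere.

The remaining factors form the integrand with $N-1$ variables, and satisfy (\ref{dom}). We have $\frac a2+1-2a=-2h$, and $\int(\frac14+v^2)^{-a}dv=b_0$ by (\ref{beta}). Dominated convergence and (\ref{merge}) give the claim, with the constant $\frac{[k]!}{k!}\cdot k\cdot\frac{(k-1)!}{[k-1]!}=[k]$.

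\emph{Step 3: expansion in the basis.} Replace each $z_j$ by the \emph{twins} $z_j\pm\eps$, keep the point $0$, and add a point $R$ far to the right. This gives $2N=2n+2$ points. Let $Y$ belong to the gap ending at $R$. Regard $P$ as a polynomial for this configuration, with no variable between twins. By Step 1, $J[PY]=\sum_\mu d_\mu\mathcal Z_\mu$. By Proposition \ref{ppf}, $d_\mu$ is obtained by collapsing the links of $\mu$ one at a time, always choosing a link with adjacent ends.

Suppose that $d_\mu\ne0$ and $n\ge1$. A block of $m\ge1$ consecutive pairs of twins on one side of $0$ cannot be paired within itself by $\mu$. Indeed, since $P$ is simple, the inner gaps of the block contain at most $m-1$ variables, while by Step 2 each of its $m$ links would use up one of them.

The points strictly between $0$ and its partner would form such a block, so there are none. If the partner were $R$, the negative twins would form such a block. Hence $0$ is linked to the nearer twin of an innermost point. By Step 2, collapsing this link replaces $P$ by $\D_\pm P$, and the other twin takes over the role of $0$. By induction, $\mu$ is the pairing $\mu(\omega)$ that joins $0$, through the points in an outward order $\omega$, to $R$. The same computation gives its coefficient:
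\begin{equation}
J[PY]=\sum_\omega\Lambda_\omega(P)\,\mathcal Z_{\mu(\omega)}.\label{expand}
\end{equation}

\emph{Step 4: fusion.} Let $\eps\to0$ and $R\to\infty$. Write the variable belonging to the factor $Y$ as $Ru$, with $u=\frac12+iv$. The product of the Jacobian and all factors involving $R$ or this variable is $R^{-2h}(u^{-a}(1-u)^{-a}+o(1))$. In modulus it is at most $CR^{-2h}|u|^{-2a}\prod_s(1+|t_s|)^a$, where $s$ runs over the other $n$ variables. The remaining factors, divided by $(2\eps)^{na/2}$, tend to (\ref{f}) and are at most $C\prod_s(1+|t_s|)^{-3a}$. By dominated convergence and (\ref{beta}),
$$R^{2h}(2\eps)^{-na/2}J[PY]\to(b/b_0)^nI[P].$$
The first assertion now follows from (\ref{expand}) and $\mathcal Z_\mu>0$. For the second, apply the first to $\pm(P_1-P_2)$.
\end{proof}

\begin{Lemma}\label{Hlem}
Let $\kappa\in(0,8)$.
\begin{enumerate}
\item[(i)] $H\ge0$, and the sum of $H$ over the $n!$ listings of the points is $I$. In particular $H\lesssim F$.
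\item[(ii)] Suppose that $z_j\to0$ while the other components converge to some $y\in\Sigma_{n-1}$. Then $|z_j|^\alpha H(z)\to\mathbf 1_{\{j=1\}}H(y)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Suppose first that $\kappa$ is irrational. Let $z$ be outward with signs $\omega$. Then $H(z)=I[P_\omega]$ for the simple polynomial
$$P_\omega=\sum_{V\subset S}c_V\,X_1^{(n-|V|)}\prod_{j\in V}X_j .$$
For $k\ge1$ and a monomial $Q$ not involving $X_\pm$, the two polynomials
\begin{equation}
X_+^{(k)}Q\qquad\text{and}\qquad\big(X_-^{(k-1)}X_+-[k-1]X_-^{(k)}\big)Q\label{rel}
\end{equation}
are both sent to $X_-^{(k-1)}Q$ by $\D_+$, and both sent to $0$ by $\D_-$. So they have the same value under every $\Lambda$.

We show by induction on $n$ that $\Lambda_\nu(P_\omega)=\mathbf 1_{\{\nu=\omega\}}$. By symmetry let $\omega=(+,\omega')$. Then $P_\omega$ does not involve $X_-$, so $\D_-P_\omega=0$, and
\begin{equation}
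\D_+P_\omega=\sum_Vc_V\,X_-^{(n-|V|-1)}\prod_{j\in V}X_j .\label{DP}
\end{equation}
If $n=1$ or $\omega_2=-$, this is $P_{\omega'}$. If $\omega_2=+$, then $2\in S$ and $X_2$ is the new $X_+$. For $V\subset S\setminus\{2\}$ and $k=n-1-|V|$, we have $c_V=-[k-1]c_{V\cup\{2\}}$, and $c_{V\cup\{2\}}$ is the coefficient of $V$ in $P_{\omega'}$. Grouping $V$ with $V\cup\{2\}$, we see that (\ref{DP}) is obtained from $P_{\omega'}$ by replacing the first expression in (\ref{rel}) by the second. In either case, $\D_+P_\omega$ and $P_{\omega'}$ have the same value under every $\Lambda$. This completes the induction.

Clearly $\Lambda_\nu(X_1\cdots X_n)=1$ for every $\nu$. So Lemma \ref{pos} gives (i). It also shows that $I[\D_+P_\omega]=I[P_{\omega'}]$, and that the two polynomials in (\ref{rel}) have the same integral when they are simple. By continuity, these conclusions hold for all $\kappa$.

For (ii), we may assume $z_j>0$. We may also assume that $z$ is outward, since otherwise both sides vanish. If no variable lies in the gap $(0,z_j)$, the integral is $O(z_j^a)$. This settles the case $j\ne1$, in which $z_1<0$ and $P_\omega$ does not involve $X_+$.

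If $j=1$, use (\ref{rel}) to rewrite $H(z)$ so that each term has at most one variable $w=z_1(\frac12+iv)$ in this gap. The terms with no such variable are again negligible. In the others, the integrand is $f_1(z_1;w)$, times an integrand for $z'$, times
$$\prod_{k\ge2}\frac{\br{z_k-z_1}^{2a}}{\br{z_k-w}^{2a}}\ \prod_s\frac{\br{w_s-w}^{2a}}{\br{w_s-z_1}^{2a}} .$$
Both products have $n-1$ factors. Each factor in the first is $O((1+|w|)^{-2a})$ and each factor in the second is $O((1+|w|)^{2a})$, with constants depending on $y$. So this expression is bounded, and it tends to $1$ for fixed $v$ and $w_s$. By dominated convergence and (\ref{DP}), $z_1^\alpha H(z)$ tends to $I[\D_+P_\omega]$ evaluated at $y$, which is $H(y)$.
\end{proof}

\section{Proof of the Main Theorems}\label{proofs}
\subsection{The formula and the rate}
We prove Theorem \ref{main} by induction on $n$. Write
$$\G=\hat c^{\,n}I,\qquad p(z;r)=\prod_jr_j^{-\alpha}\cdot\PP[E(z;r)],\qquad\eps=\max_jr_j/R_j .$$
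By Proposition \ref{RZ} and Lemma \ref{Ibound}(i), both $p$ and $|\G|$ are $O(F)$. So it suffices to prove (\ref{rate}) when $\eps$ is smaller than a constant. The case $n=1$ is (\ref{one}). Let $n\ge2$, and assume (\ref{rate}) for $n-1$ points.

\emph{Step 1: one point is much closer to $0$ than the others.} Suppose that $|z_1|\le\delta m$, where $m=\min_{k\ge2}|z_k|$ and $\delta\le10^{-4}$. We claim that
\begin{equation}
|p(z;r)-\G(z)|\lesssim(\delta+\eps)^\beta F(z).\label{near}
\end{equation}
Here $R_1=|z_1|$ and $F(z)\asymp|z_1|^{-\alpha}F(z')$. Let $\rho=\delta^{1/2}m$, let $\tau$ be the exit time from $B(0,\rho)$, and let $\tau_1=\tau^{z_1}_{r_1}$.

By (\ref{small}), the gap lengths of $Z_\tau(z')$ are those of $z'$ multiplied by $1+O(\delta^{1/2})$. For $k\ge2$, the image of $B(z_k,r_k)$ lies between two discs about $Z_\tau(z_k)$ with radii $r_k(1+O(\delta))$. Apply the induction hypothesis to the smaller and to the larger discs, and then use Lemma \ref{Ibound}(ii). We get
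$$\PP[\tau^{z_k}_{r_k}<\infty,\ k\ge2\mid\F_\tau]=\prod_{k\ge2}r_k^\alpha\cdot\big(\G(z')+O((\delta+\eps)^\beta F(z'))\big).$$
Since $|z_1|/\rho\le\delta^{1/2}$, (\ref{one}) and the one-point case of Lemma \ref{late} give
$$\PP[\tau_1\le\tau]=(r_1/|z_1|)^\alpha\big(\hat c+O((\delta+\eps)^\beta)\big).$$
Lemma \ref{late} also gives $\PP[E(z;r);\ \tau_1>\tau]\lesssim\delta^{\alpha/2}F(z)\prod_jr_j^\alpha$. These three estimates show that
$$p(z;r)=\hat c|z_1|^{-\alpha}\G(z')+O((\delta+\eps)^\beta F(z)).$$
Now (\ref{near}) follows from Lemma \ref{Ibound}(iii).

\emph{Step 2: general position.} Take $\eta=\eps^{1/2}$ in the definition of $\sigma$. Then $r_j\le\eta s_j$, and $E(z;r)\subset\{\sigma<T\}$ up to a null set. On $\{\sigma<T\}$ let $\til z=Z_\sigma(z)$. By (\ref{koebe}), the image of $B(z_j,r_j)$ lies between two discs about $\til z_j$ with radii $Z_\sigma'(z_j)r_j(1+O(\eta))$. By (\ref{Rk}), these radii are $O(\eta R_j(\til z))$.

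Suppose that the point reached is innermost. By Lemma \ref{geom}(ii), after relabeling, (\ref{near}) applies to $\til z$ with $\delta=32\eta$, both for the smaller and for the larger discs. By the Markov property,
$$\prod_jr_j^{-\alpha}\cdot\PP[E(z;r)\mid\F_\sigma]=M_\sigma(\G)+O(\eta^\beta M_\sigma(F)).$$
If the point reached is not innermost, then $\Theta_\sigma\ge1/(4\eta)$ by Lemma \ref{geom}(i). In that case the left side and $M_\sigma(\G)$ are both $O(M_\sigma(F))$.

By Lemmas \ref{pde}, \ref{Ibound}(i) and \ref{mart}(i), we have $\EE[M_\sigma(\G);\sigma<T]=\G(z)$. Taking expectations and using Lemma \ref{mart}(ii), we obtain
$$|p(z;r)-\G(z)|\lesssim\eta^\beta\,\EE[M_\sigma(F);\sigma<T]+\EE\Big[M_\sigma(F);\ \sigma<T,\ \Theta_\sigma\ge\frac1{4\eta}\Big]\lesssim\eps^{\beta}F(z).$$
This proves (\ref{rate}). Letting $r\to0$ gives $G=\G$, and $G\asymp F$ follows from Proposition \ref{RZ}. \qed

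\subsection{The order of the visits}
We now prove Theorem \ref{ordered}. Conformal maps do not preserve discs, and the ordered event is not monotone in the target sets, so we allow more general targets. For $z\in\Sigma_n$ let
$$u(z)=\limsup_{y\to z,\ r\to0}\ \sup_{D_1,\dots,D_n}\ \prod_jr_j^{-\alpha}\cdot\PP[\tau_{D_1}<\dots<\tau_{D_n}<\infty].$$
The supremum is over compact connected sets with $y_j\in D_j\subset\overline\HH\cap\overline{B(y_j,r_j)}$, and $y=z$ is allowed. The function $u$ is upper semicontinuous, and $u\lesssim F$ by Proposition \ref{RZ}. It suffices to prove that
\begin{equation}
u\le\hat c^{\,n}H.\label{goal}
\end{equation}
Indeed, let $y\to z$ and $r\to0$, and let the targets be half-discs. By Theorem \ref{main} and Lemma \ref{Hlem}(i), the sum of the rescaled probabilities over the $n!$ orders tends to the sum of their upper bounds in (\ref{goal}). So each of them tends to its own upper bound. Since $H$ is continuous and $y$ was allowed to vary, the convergence is locally uniform.

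We prove (\ref{goal}) by induction. The case $n=1$ follows from (\ref{one}). Let $n\ge2$, and put $v=(u-\hat c^{\,n}H)^+$, so that $v\lesssim F$.

\emph{Step 1: for every $z$ and $\eta$,}
\begin{equation}
v(z)\le\EE[M_\sigma(v);\ \sigma<T].\label{sub}
\end{equation}
Take a sequence $(y,r,D)$ that realizes $u(z)$, and define $\sigma$ using $z$. Eventually $D_j\subset B(z_j,s_j/100)$, and then the ordered event implies $\sigma<T$. The sets $Z_\sigma(D_j)$ are admissible targets for the points $Z_\sigma(y_j)$ and radii $(1+o(1))Z_\sigma'(z_j)r_j$. So the rescaled conditional probability given $\F_\sigma$ has upper limit at most $M_\sigma(u)$. By Proposition \ref{RZ}, (\ref{koebe}) and (\ref{Rk}), it is also $O(M_\sigma(F))$, hence bounded. Fatou's lemma gives $u(z)\le\EE[M_\sigma(u);\sigma<T]$. For $H$ we have equality, by Lemmas \ref{pde}, \ref{Hlem}(i) and \ref{mart}(i). Subtracting gives (\ref{sub}).

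\emph{Step 2: if $z_j\to0$ while the other components converge to some $z^*\in\Sigma_{n-1}$, then}
\begin{equation}
|z_j|^\alpha v(z)\to0.\label{bdry}
\end{equation}
For each $z$ in the sequence, choose $(y,r,D)$ so that the rescaled probability is within $1$ of $u(z)$, and so that $|y-z|$ and $|r|$ are $o(|z_j|)$. Let $\tau$ be the exit time from $B(0,\rho)$, where $\rho=|z_j|^{1/2}$. By Lemma \ref{late}, the event $\tau_{D_j}>\tau$ contributes $O(\rho^{-\alpha}F(z^*))=o(|z_j|^{-\alpha})$ to the rescaled probability.

The other targets lie outside $\overline{B(0,\rho)}$. So the event $\tau_{D_j}\le\tau$ is compatible with the required order only if $j=1$. In that case its probability is at most $(\hat c+o(1))(r_1/|z_1|)^\alpha$, by (\ref{one}). By (\ref{small}) and the definition of $u(z^*)$, the conditional probability given $\F_\tau$ of visiting $D_2,\dots,D_n$ in order is at most $(u(z^*)+o(1))\prod_{k\ge2}r_k^\alpha$, uniformly in $\gamma[0,\tau]$. By the induction hypothesis,
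$$\limsup|z_j|^\alpha u(z)\le\mathbf 1_{\{j=1\}}\,\hat c^{\,n}H(z^*).$$
Together with Lemma \ref{Hlem}(ii), this proves (\ref{bdry}).

\emph{Step 3: $v=0$.} Fix $z$ and $\lambda>1$, and let $\eta<1/(4\lambda)$. For an innermost $z_j$, let $A_j$ be the event that $\sigma<T$, $\Theta_\sigma<\lambda$ and $z_j$ is reached. By (\ref{sub}), Lemma \ref{geom}(i) and Lemma \ref{mart}(ii),
\begin{equation}
v(z)\le C\lambda^{-\beta}F(z)+\sum_{z_j\text{ innermost}}\EE[M_\sigma(v);A_j].\label{last}
\end{equation}
Write $\til z=Z_\sigma(z)$. Passing to the measure of Section \ref{two}, we have
$$\EE[M_\sigma(v);A_j]=|z_j|^{-\alpha}\,\EE^*_{z_j}\Big[\mathbf 1_{A_j}\prod_{k\ne j}Z_\sigma'(z_k)^\alpha\cdot|\til z_j|^\alpha v(\til z)\Big].$$
By $v\lesssim F$, (\ref{MF}) and Lemma \ref{geom}(iii), the integrand is bounded by a constant that depends on $z$ and $\lambda$ but not on $\eta$.

We claim that the integrand tends to $0$ almost surely under $\PP^*_{z_j}$ as $\eta\to0$. If some other $z_k$ is swallowed before $T_{z_j}$, then $A_j$ fails for small $\eta$, because the curve has positive distance from $z_j$ up to that time. Otherwise no other $z_k$ is swallowed by time $T_{z_j}$, since the curve ends at the innermost point $z_j$. In that case $\sigma\uparrow T_{z_j}$ and $\til z_j\to0$, while the other components of $\til z$ converge to a point of $\Sigma_{n-1}$. Since $Z_\sigma'(z_k)\le1$, the claim follows from (\ref{bdry}).

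By bounded convergence, the sum in (\ref{last}) tends to $0$ as $\eta\to0$. Letting $\lambda\to\infty$ gives $v(z)=0$. This proves (\ref{goal}), and with it Theorem \ref{ordered}. \qed

\end{document}
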